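\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
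\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ch}{ch}

\title{The infinite mass limit on rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dirac operator, MIT bag model, infinite mass limit, Lipschitz domain, Reifenberg flat domain}
\subjclass[2020]{35Q40, 35P15, 35B25, 81Q10}

\begin{document}

\begin{abstract}
The Dirac operator with a large mass $m$ outside an open set $\Omega\subset\R^n$ is shown to converge to the MIT bag operator, in the norm resolvent sense, for every $\Omega$ with compact Lipschitz boundary and for a larger class of sets with Ahlfors regular boundary. In dimensions two and three, the error is bounded by a negative power of $m$. In these dimensions the limit also exists on Reifenberg flat sets, whose boundary may be fractal, with the optimal error $O(m^{-1/2})$. From dimension four on, the convergence can be arbitrarily slow on $C^1$ domains, and it fails for some bounded domains. For smooth domains, all the eigenvalues are expanded to all orders.
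\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A relativistic particle can be confined to a region $\Omega$ by giving it a very large mass $m$ outside $\Omega$. This mechanism goes back to Bogolioubov \cite{Bog}. It leads to the boundary condition of the MIT bag model \cite{Chodos} and, in the plane, to that of Berry and Mondragon \cite{BM}. The purpose of this paper is to determine how much regularity of $\pa\Omega$ the limit $m\to+\infty$ requires, and how fast it is reached.

For smooth bounded domains, the convergence of the eigenvalues was proved in dimension two in \cite{SV}. Arrizabalaga, Le Treust, Mas and Raymond \cite{ALMR} proved it in dimension three, and found the second term for the lowest eigenvalue. All dimensions are treated in \cite{MOP}. Norm resolvent convergence was obtained in \cite{BCLS,BBZ}, and its sharp order for smooth sets in $\R^3$ is $m^{-1/2}$, see \cite{Dumant}.

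Less is known for rough sets. The MIT bag operator is self-adjoint on every Lipschitz domain with compact boundary \cite{BHSS,BKMP}. After the work \cite{Pank} on convex domains, Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP} proved norm resolvent convergence under an additional assumption: the attractive Robin Laplacian with parameter $m$ in the exterior of $\Omega$ must be bounded below by $-m^2-o(m^2)$. They obtain an error $O(m^{-1/2})$ for convex and $C^{1,1}$ domains, and an error $o(1)$ for domains locally $C^1$-diffeomorphic to convex ones. Their assumption already fails for a polygon with a reentrant corner, and the general Lipschitz case is left open there. We settle this case and then go beyond Lipschitz boundaries.

\subsection{The operators and the domains}
Let $n\geq2$ and let $\alpha_1,\dots,\alpha_n,\beta$ be anticommuting Hermitian unitary $N\times N$ matrices. The physical case is $n=3$, $N=4$. Fix $m_0\in\R$. For an open set $\Omega\subset\R^n$, let $\chi$ be the indicator function of $\R^n\setminus\Omega$ and set
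\[
H=\alpha\cdot D+m_0\beta,\qquad H_m=H+m\chi\beta,\qquad D=-i\nabla .
\]
The operator $H_m$ is self-adjoint on $H^1(\R^n;\C^N)$.

\begin{notation}
Scalar products are antilinear on the left. We write $\|\cdot\|_S$ for the norm of $L^2(S)$, and $\|\cdot\|$ for the norm of $L^2(\R^n)$ or the operator norm. Functions on $\Omega$ are extended by zero. Unless otherwise stated, $\Gamma=\pa\Omega$, and $\sigma$ is the restriction to $\Gamma$ of the Hausdorff measure $\Hn$.
\end{notation}

\begin{definition}\label{def.adm}
The set $\Omega$ is \emph{admissible} if $\Gamma$ is compact and nonempty, and if there is $\Lambda\geq1$ such that, for all $x\in\Gamma$ and $0<r\leq1$,
\begin{equation}\label{eq.adm}
\Lambda^{-1}r^{n-1}\leq\sigma(B(x,r))\leq\Lambda r^{n-1},\qquad |B(x,r)\setminus\Omega|\geq\Lambda^{-1}r^n .
\end{equation}
\end{definition}

Every Lipschitz domain with compact boundary is admissible, and so are its bi-Lipschitz images. An admissible set has finite perimeter. We denote by $\pa^*\Omega$ its reduced boundary and by $\nu$ the outer unit normal, and we set $\B=-i\beta(\alpha\cdot\nu)$ and $\Xi^\pm=(1\pm\B)/2$.

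\begin{definition}\label{def.MIT}
Let $\Omega$ be admissible. The domain of the MIT bag operator $H^\Omega$ consists of the $u\in L^2(\Omega;\C^N)$ such that
\[
\alpha\cdot Du=F+i(\alpha\cdot\nu)g\,\sigma\quad\text{in }\mathscr{D}'(\R^n)
\]
for some $F\in L^2(\Omega;\C^N)$ and $g\in L^2(\pa^*\Omega;\C^N)$ with $\B g=g$. We set $H^\Omega u=F+m_0\beta u$.
\end{definition}

By the Gauss--Green formula, $H^\Omega$ extends the usual self-adjoint realizations, in $H^1$ for smooth domains and in $H^{1/2}$ for Lipschitz domains \cite[Section 3]{BKMP}. Since $H^\Omega$ will be shown to be self-adjoint, it coincides with them.

\begin{definition}\label{def.flat}
The set $\Omega$ is \emph{$\delta$-flat} (in the sense of Reifenberg) up to the scale $r_0$ if, for all $x\in\Gamma$ and $0<r\leq r_0$, there is a unit vector $e$ such that
\[
\{y\in B(x,r):(y-x)\cdot e<-\delta r\}\subset\Omega\cap B(x,r)\subset\{y:(y-x)\cdot e<\delta r\}.
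\]
\end{definition}

Bounded $C^1$ domains are $\delta$-flat for every $\delta>0$. Snowflakes of von Koch type with small angles are also $\delta$-flat, although their boundaries have dimension larger than $n-1$.

\begin{notation}
For $z$ in the resolvent set of $H^\Omega$, we let
\[
e_m(z)=\big\|(H_m-z)^{-1}-(H^\Omega-z)^{-1}\oplus0\big\|.
\]
When $\Omega$ is bounded, $\lambda_{k,m}$ and $\lambda_k$ are the $k$-th min-max values of $|H_m|$ and $|H^\Omega|$.
\end{notation}

\subsection{Heuristics and results}
The analysis of \cite{ALMR} starts from $H_m^2$, whose quadratic form contains a large negative boundary term. This is why curvatures and Robin eigenvalues appear. We work instead at first order. The operator $\beta(\alpha\cdot D)$ is skew-adjoint, so that $m\chi$ acts in $\beta H_m$ as an absorption, and this gives an energy estimate which ignores the shape of $\Gamma$. The boundary condition is then identified at the points where $\Gamma$ has a tangent plane.

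To obtain a rate, one must also understand the oscillations of $\Gamma$ at the scale $1/m$. When $n\leq3$, the equation has a second conserved current, which prevents these oscillations from changing the boundary condition. When $n\geq4$, they do change it. Here is our main result.

\begin{theorem}\label{thm.main}
Let $\Omega\subset\R^n$ be admissible. Then $H^\Omega$ is self-adjoint. Any $z$ in its resolvent set belongs to that of $H_m$ for $m$ large, and the following holds.
\begin{enumerate}[\rm (i)]
\item $\lim_{m\to+\infty}e_m(z)=0$. If $\Omega$ is bounded, then $H^\Omega$ has compact resolvent and $\lim_{m\to+\infty}\lambda_{k,m}=\lambda_k$ for every $k$.
\item There is $c>0$ such that $e_m(z)\geq cm^{-1/2}$ for $m$ large.
\item If $n\leq3$, then $e_m(z)=O(m^{-\eps})$, where $\eps>0$ depends only on $\Lambda$.
\end{enumerate}
\end{theorem}

The next result requires neither a normal vector nor a surface measure.

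\begin{theorem}\label{thm.flat}
There is an absolute constant $\delta>0$ with the following property. Let $n\leq3$ and let $\Omega\subset\R^n$ be $\delta$-flat up to some scale. Then the restriction of $H$ to $C_c^\infty(\Omega;\C^N)$ has a self-adjoint extension $H^\Omega$ in $L^2(\Omega;\C^N)$ such that, for all $z$ in its resolvent set,
\[
e_m(z)=O(m^{-1/2}).
\]
If $\Omega$ is also admissible, this extension is the operator of Definition \ref{def.MIT}. In particular, $e_m(z)$ is exactly of order $m^{-1/2}$ for every bounded $C^1$ domain in $\R^2$ or $\R^3$.
\end{theorem}

The restriction on the dimension is necessary, and Theorem \ref{thm.main} (i) does not extend to all domains.

\begin{theorem}\label{thm.counter}
Let $n\geq4$ and $z\in\C\setminus\R$.
\begin{enumerate}[\rm (i)]
\item For every positive function $\varrho$ tending to $0$ at infinity, there is a bounded $C^1$ domain for which $\limsup_{m\to+\infty}e_m(z)/\varrho(m)=+\infty$.
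\item There is a bounded connected open set with $|\pa\Omega|=0$ for which $(H_m-z)^{-1}$ has no limit as $m\to+\infty$, even in the weak operator topology.
\end{enumerate}
\end{theorem}

Finally, the expansion of \cite{ALMR} extends to all eigenvalues and all orders.

\begin{theorem}\label{thm.exp}
Let $\Omega$ be bounded and $C^\infty$, and let $\lambda$ be an eigenvalue of $H^\Omega$ of multiplicity $p$. For $m$ large, the spectrum of $H_m$ near $\lambda$ consists of $p$ eigenvalues $E_{1,m}\leq\dots\leq E_{p,m}$. There are real numbers $c_{k,j}$ such that, for every $J$,
\[
E_{k,m}=\lambda+\sum_{j=1}^Jc_{k,j}m^{-j}+O(m^{-J-1}).
\]
The $c_{k,1}$ are the eigenvalues of the Hermitian form $q(u,v)=\frac12\int_\Gamma\ip{\beta u}{\pa_\nu v}\dx\sigma$ on $\ker(H^\Omega-\lambda)$.
\end{theorem}

\begin{remark}
Two questions are not answered here, both for $n\leq3$. We do not know whether the limit exists for every open set, nor whether one can take $\eps=1/2$ for every Lipschitz domain.
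\end{remark}

\begin{remark}
Penalization of first order systems by a large absorption is classical for smooth boundaries \cite{Rauch,BR}, and the corresponding energy estimate is used in \cite[Lemma 2.2]{Dumant}. Our proof of Green's formula is a version of the mollification argument of Friedrichs \cite{Fri}; for a general theory of such formulas on Ahlfors regular domains, see \cite{HMT}. The iteration in Section \ref{sec.rates} follows the compactness method of \cite{AL}, and the decay of Gram determinants has an analogue for energy measures on fractals \cite{Kus}. Theorem \ref{thm.exp} is a complement, for whose method no novelty is claimed. Boundary layer expansions in large coupling limits appear in \cite{BC}, and for Dirac operators in \cite{Ben,Dumant}, where the correction of order $1/m$ is found.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec.pen} contains the compactness and trace results, and Section \ref{sec.conv} the proof of Theorem \ref{thm.main} (i) and (ii). The rates are established in Section \ref{sec.rates}. Theorems \ref{thm.counter} and \ref{thm.exp} are proved in Sections \ref{sec.counter} and \ref{sec.exp}.

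\section{About the penalized problem}\label{sec.pen}

The goal of this section is to describe the limits of solutions when $m\to+\infty$, while allowing the domain to vary.

\subsection{An accretive formulation}
The matrices $\gamma_j=-i\beta\alpha_j$ are Hermitian and unitary, and they anticommute with each other and with $\beta$. We set
\[
A=\gamma\cdot\nabla=\beta(\alpha\cdot D),\qquad L_m=A+1+m\chi .
\]
Then $A$ is skew-adjoint, $A^2=\Delta$ and $\B=\gamma\cdot\nu$. If $u\in H^1(\R^n)$, $f=(A+m\chi)u$, and $\phi$ is real, bounded and Lipschitz, then
\begin{equation}\label{eq.energy}
m\|\chi\phi u\|^2=\Re\ip{\phi f+(\gamma\cdot\nabla\phi)u}{\phi u}.
\end{equation}
Since $\beta L_m$ is self-adjoint, it follows that $L_m$ is invertible, with
\begin{equation}\label{eq.Lm}
\|L_m^{-1}\|\leq1,\qquad\|\chi L_m^{-1}\|\leq m^{-1/2}.
\end{equation}

\begin{lemma}\label{lem.transfer}
Let $\Omega$ be any open set, and assume that $L_m^{-1}$ converges in norm to an operator $K$. Then $H$, acting on $\operatorname{Ran}K\supset C_c^\infty(\Omega)$, is a self-adjoint operator $H^\Omega$ in $L^2(\Omega)$. Locally uniformly for $z$ in its resolvent set, and for $m$ large, $H_m-z$ is invertible and
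\[
C^{-1}\|L_m^{-1}-K\|\leq e_m(z)\leq C\|L_m^{-1}-K\|.
\]
If $\Omega$ is bounded, then $H^\Omega$ has compact resolvent and
\begin{equation}\label{eq.eig}
\sup_k\big|(1+\lambda_{k,m}^2)^{-1/2}-(1+\lambda_k^2)^{-1/2}\big|\leq e_m(i).
\end{equation}
\end{lemma}

\begin{proof}
The operators $K_m=L_m^{-1}\beta$ are self-adjoint, and so is $K_\infty=K\beta$. By \eqref{eq.Lm}, $\chi K_\infty=0$, so that $K_\infty=K'\oplus0$. We have $(\alpha\cdot D+\beta)K'f=f$ in $\Omega$. Hence $K'$ is injective and $H^\Omega=(K')^{-1}+(m_0-1)\beta$ is self-adjoint. Its domain contains every $\phi\in C_c^\infty(\Omega)$, since $L_m\phi$ does not depend on $m$.

Let $V=(m_0-1)\beta-z$. The operator $1+VK_\infty=(H^\Omega-z)K'\oplus1$ is invertible, hence so are $1+VK_m$ and $1+K_mV$ for $m$ large, with bounded inverses. Then $(H_m-z)^{-1}=(1+K_mV)^{-1}K_m$ and
\[
(H_m-z)^{-1}-(H^\Omega-z)^{-1}\oplus0=(1+K_mV)^{-1}(K_m-K_\infty)(1+VK_\infty)^{-1}.
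\]
If $\Omega$ is bounded, $K_\infty$ is the limit of the compact operators $\one_\Omega K_m$. Finally, $(1+\lambda_{k,m}^2)^{-1/2}$ is the supremum, over $k$-dimensional spaces, of the minimum of $\|(H_m-i)^{-1}f\|$ on their unit sphere. The same holds for $H^\Omega$, and \eqref{eq.eig} follows.
\end{proof}

\subsection{Regular pairs}
We need a class of sets which is stable under limits.

\begin{definition}
A \emph{$\Lambda$-pair} $(\Omega,\Gamma)$ consists of an open set $\Omega$ and a nonempty closed set $\Gamma$ with $\pa\Omega\subset\Gamma\subset\R^n\setminus\Omega$, such that \eqref{eq.adm} holds with $\sigma=\Hn|_\Gamma$. We write $d=\dist(\cdot,\Gamma)$.
\end{definition}

This class is invariant under translations and under dilations of ratio at least $1$. Note that $|\Gamma|=0$.

\begin{lemma}\label{lem.pairs}
Let $(\Omega_k,\Gamma_k)$ be $\Lambda$-pairs such that the $\Gamma_k$ meet a fixed compact set. There is a $\Lambda'$-pair $(\Omega,\Gamma)$ such that, along a subsequence, $\Gamma_k\to\Gamma$ locally in Hausdorff distance, $\chi_k\to\chi$ a.e., and $\sigma_k$ converges weakly to a measure $\mu\leq C\sigma$.
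\end{lemma}

\begin{proof}
Extract a weak limit $\mu$ of $\sigma_k$ and let $\Gamma$ be its support. The lower bound on $\sigma_k$ forces $\Gamma_k\to\Gamma$. The bounds on $\sigma_k$ pass to $\mu$, which is therefore comparable to $\Hn|_\Gamma$ \cite[Theorem 6.9]{Mat}. A compact connected subset of $\R^n\setminus\Gamma$ eventually misses $\Gamma_k$, so it lies either in $\Omega_k$ or in its complement. After a diagonal extraction, the alternative depends, for $k$ large, only on the component of $\R^n\setminus\Gamma$ containing this subset. Let $\Omega$ be the union of the components for which the first case occurs. Then $\chi_k\to\chi$ outside $\Gamma$, and the volume bound passes to the limit.
\end{proof}

\begin{lemma}\label{lem.layer}
For every $\Lambda$-pair, with $C=C(n,\Lambda)$, we have
\begin{equation}\label{eq.tr}
\|h\sigma\|_{H^{-3/4}}\leq C\|h\|_{L^2(\sigma)},\qquad\|\phi\|_{L^2(\sigma)}\leq C\|\phi\|_{H^{3/4}},
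\end{equation}
and, for all $m\geq1$ and all measurable $\psi\geq0$,
\begin{equation}\label{eq.layer}
m\int_{\R^n}e^{-2md}\psi\leq C\int_\Gamma\int_{\R^n}e^{-2|\xi|}\psi(x+\xi/m)\dx\xi\dx\sigma(x).
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $(1-\Delta)^{-3/4}$ is bounded by $C|x-y|^{3/2-n}e^{-|x-y|/2}$, whose integral against $\sigma$ is bounded uniformly. The Schur test gives the first inequality in \eqref{eq.tr}, and the second is its dual. Given $y\in\R^n$, integration over the ball of radius $1/m$ centered at a nearest point of $\Gamma$ gives
\[
\int_\Gamma e^{-2m|y-x|}\dx\sigma(x)\geq e^{-2}\Lambda^{-1}m^{1-n}e^{-2md(y)}.
\]
Multiply by $m^n\psi(y)$ and integrate in $y$ to get \eqref{eq.layer}.
\end{proof}

\subsection{Compactness}
\begin{notation}
Given a $\Lambda$-pair, $\W$ is the space of the $u\in L^2(\Omega)$ such that $Au=F-h\sigma$ in $\mathscr D'(\R^n)$, with $F\in L^2(\Omega)$ and $h\in L^2(\sigma)$. We write $F=A_\Omega u$. This space is stable under multiplication by scalar test functions.
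\end{notation}

\begin{proposition}\label{prop.compact}
In the setting of Lemma \ref{lem.pairs}, let $m_k\to+\infty$ and $u_k\in H^1(\R^n)$. Assume that $u_k$ and $f_k=(A+m_k\chi_k)u_k$ are bounded in $L^2$. Then, along a subsequence, $f_k\rightharpoonup f$ and $u_k\to u$ in $L^2_{\rm loc}$, where $u\in\W$ and $Au=\one_\Omega f-h\sigma$. Moreover, for all test functions $\phi$,
\begin{equation}\label{eq.hbound}
\Big|\int\ip h\phi\dx\sigma\Big|^2\leq C\limsup_{k\to\infty}\,m_k\int\chi_ke^{-2m_kd_k}|(1+\gamma\cdot\nabla d_k)\phi|^2 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq.energy}, $m_k\|\chi_ku_k\|^2\leq C$. The function $\eta_k=e^{-m_k\chi_kd_k}$ is Lipschitz, and
\[
A(\eta_ku_k)=\eta_kf_k-T_k,\qquad T_k=m_k\chi_ke^{-m_kd_k}(1+\gamma\cdot\nabla d_k)u_k .
\]
The Cauchy--Schwarz inequality and \eqref{eq.layer} give
\begin{align*}
|\ip{T_k}\phi|^2&\leq Cm_k\int\chi_ke^{-2m_kd_k}|(1+\gamma\cdot\nabla d_k)\phi|^2\\
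&\leq C\int e^{-2|\xi|}\|\phi(\cdot+\xi/m_k)\|^2_{L^2(\sigma_k)}\dx\xi .
\end{align*}
By \eqref{eq.tr}, $T_k$ is bounded in $H^{-3/4}$, so $\eta_ku_k$ is bounded in $H^{1/4}$. Since $\|u_k-\eta_ku_k\|\leq\|\chi_ku_k\|\to0$, a subsequence of $u_k$ converges in $L^2_{\rm loc}$ to some $u$ with $\chi u=0$. As $\eta_k\to\one_\Omega$ a.e., we have $\eta_kf_k\rightharpoonup\one_\Omega f$. Finally, the limit $T$ of $T_k$ satisfies $|\ip T\phi|^2\leq C\int|\phi|^2\dx\mu$, by dominated convergence in $\xi$. Hence $T=h\sigma$ with $h\in L^2(\sigma)$, and \eqref{eq.hbound} holds.
\end{proof}

\subsection{Traces and Green's formula}
Let $(\Omega,\Gamma)$ be a $\Lambda$-pair. Since $\Hn(\pa\Omega)$ is locally finite, $\Omega$ has locally finite perimeter. By \eqref{eq.adm}, $\Omega$ has density $1$ at no point of $\Gamma$. The structure theorems of De Giorgi and Federer \cite[Theorems 3.59, 3.61 and 2.56]{AFP} then show that $\sigma$-almost every $x\in\Gamma$ is of one of the following types. Here $\sigma_r$ denotes the restriction of $\Hn$ to $(\Gamma-x)/r$, and $r\to0$.
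\begin{enumerate}[\rm (a)]
\item $\Omega$ has density $0$ at $x$.
\item $x\in\pa^*\Omega$, the sets $(\Omega-x)/r$ converge in $L^1_{\rm loc}$ to $\Pi_x=\{\xi\cdot\nu(x)<0\}$, and $\sigma_r\rightharpoonup\Hn|_{\pa\Pi_x}$.
\end{enumerate}
In case (b), $(\Gamma-x)/r\to\pa\Pi_x$ locally in Hausdorff distance, as in Lemma \ref{lem.pairs}.

\begin{proposition}\label{prop.trace}
Let $u\in\W$, with $Au=F-h\sigma$. Then $h=0$ a.e.\ outside $\pa^*\Omega$. Define the trace $g=g_u$ by $g=\B h$ on $\pa^*\Omega$ and $g=0$ elsewhere.
\begin{enumerate}[\rm (i)]
\item If $u$ has compact support, then $\mathcal Nu(x)=\sup_{r\leq1/2}\big(\fint_{B(x,r)}|u|^2\big)^{1/2}$ is in $L^2(\sigma)$.
\item For $\sigma$-a.e.\ $x$, we have $\fint_{B(x,r)}|u-g(x)\one_\Omega|^2\to0$ as $r\to0$.
\item For all $u,v\in\W$,
\begin{equation}\label{eq.green}
\ip{A_\Omega u}v+\ip u{A_\Omega v}=\int_{\pa^*\Omega}\ip{\B g_u}{g_v}\dx\sigma .
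\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Using cutoffs, we may assume that $u$ and $v$ have compact support.

(i) Choose $q>1$ with $q(n-3/2)<n-1$, and let $p=2q/(2q-1)<2$. For $x\in\Gamma$, set
\[
\vartheta(x,r)=\Big(r^{2-n}\int_{B(x,r)}|F|^2\Big)^{1/2}+\Big(r^{1-n}\int_{B(x,r)}|h|^p\dx\sigma\Big)^{1/p},\qquad\vartheta^*(x)=\sup_{r\leq1}\vartheta(x,r).
\]
By Fubini's theorem,
\begin{equation}\label{eq.Fsum}
\int_\Gamma\sum_{r\in2^{-\mathbb N}}r^{2-n}\int_{B(x,r)}|F|^2\,\dx\sigma(x)\leq C\|F\|^2 .
\end{equation}
Together with the maximal theorem in $L^{2/p}(\sigma)$, this gives $\vartheta^*\in L^2(\sigma)$.

We have $u=\Phi*Au$, where $\Phi(y)=c_n\gamma\cdot y/|y|^n$. Let $B=B(x,r)$ with $r\leq1/2$, and write $u=u_1+u_2$, where $u_1=\Phi*(\one_{2B}Au)$. We claim that $\fint_B|u_1|^2\leq C\vartheta(x,2r)^2$. By scaling, we may take $r=1$ in this claim. The contribution of $F$ is bounded by Young's inequality. For that of $h$, observe that
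\[
\int_B|w-y|^{1-n}|w-y'|^{1-n}\dx w\leq C|y-y'|^{3/2-n},\qquad y,y'\in2B .
\]
This kernel is bounded in $L^q(2B,\sigma)$ in each variable, so it defines a bounded operator from $L^p(2B,\sigma)$ to its dual. The claim follows.

Next, since $|\nabla\Phi(y)|\leq C|y|^{-n}$, the oscillation of $u_2$ on $B$ is at most
\[
C\sup_{\rho>0}\rho^{1-n}|Au|(B(x,\rho))\leq C\big(\vartheta^*(x)+|Au|(\R^n)\big).
\]
Hence there is a constant vector $c$ such that $(\fint_B|u-c|^2)^{1/2}\leq C(\vartheta^*(x)+|Au|(\R^n))$. As $u$ vanishes on a fixed proportion of $B$, the same bound holds for $|c|$. Since $\mathcal Nu$ has compact support, this proves (i).

(ii) Let $x$ be a point of type (a) or (b) at which $\mathcal Nu$ is finite, which is an $L^2(\sigma)$-Lebesgue point of $h$, and at which $r^{2-n}\int_{B(x,r)}|F|^2\to0$. By \eqref{eq.Fsum}, almost every point has these properties. The functions $u_r=u(x+r\,\cdot)$ satisfy
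\[
Au_r=rF(x+r\,\cdot)-h(x+r\,\cdot)\sigma_r .
\]
By \eqref{eq.tr}, they are locally bounded in $H^{1/4}$, hence precompact in $L^2_{\rm loc}$. Let $u_0$ be a limit as $r\to0$. Then $\fint_{B(0,R)}|u_0|^2\leq\mathcal Nu(x)^2$ for all $R$.

In case (a), $u_0=0$. Thus $h(x)\sigma_r\rightharpoonup0$, and $h(x)=0$ by \eqref{eq.adm}. In case (b), $u_0$ vanishes outside $\Pi_x$ and $A(u_0-g(x)\one_{\Pi_x})=0$. The function $u_0-g(x)\one_{\Pi_x}$ is then harmonic with bounded averages. It is therefore constant, and in fact zero. This proves (ii) and the assertion on $h$.

(iii) Let $\rho_r$ be a radial mollifier. Testing $Au$ against $\rho_r*v$ gives
\[
\ip{A_\Omega u}{\rho_r*v}+\ip{\rho_r*u}{A_\Omega v}=\int_{\pa^*\Omega}\big(\ip{\B g_u}{\rho_r*v}+\ip{\rho_r*u}{\B g_v}\big)\dx\sigma .
\]
By (ii), $\rho_r*u\to g_u/2$ a.e.\ on $\pa^*\Omega$, and $|\rho_r*u|\leq C\mathcal Nu$. The same holds for $v$, and we conclude by dominated convergence.
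\end{proof}

\section{Proof of the convergence}\label{sec.conv}

Here $\Omega$ is a fixed admissible set and $\Gamma=\pa\Omega$. The domain in Definition \ref{def.MIT} is $\{u\in\W:\B g_u=g_u\}$. We denote by $L$ the operator $A_\Omega+1$ on this domain. By \eqref{eq.green},
\begin{equation}\label{eq.L}
\Re\ip{Lu}u=\|u\|^2+\tfrac12\|g_u\|^2_{L^2(\sigma)},
\end{equation}
so that $L$ is injective.

\subsection{The boundary condition}
\begin{lemma}\label{lem.bc}
Let $m_k\to+\infty$ and $f_k\rightharpoonup f$ in $L^2(\R^n)$. Then $u_k=L_{m_k}^{-1}f_k$ converges in $L^2_{\rm loc}$ to the unique solution of $Lu=\one_\Omega f$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop.compact}, every subsequence has a limit point $u\in\W$ with $A_\Omega u+u=\one_\Omega f$. It suffices to prove that its trace $g$ satisfies $\B g=g$.

Let $\phi$ be a test function and $\psi=\chi|(1+\gamma\cdot\nabla d)\phi|^2$, so that $\psi\leq4|\phi|^2$. Let $x$ be of type (b), and let $\xi$ be such that $d$ is differentiable at all the points $x+\xi/m_k$. If $\xi\cdot\nu(x)<0$, these points are eventually in $\Omega$. If $\xi\cdot\nu(x)>0$, the points of $m_k(\Gamma-x)$ nearest to $\xi$ converge to the projection of $\xi$ on $\pa\Pi_x$, whence $\nabla d(x+\xi/m_k)\to\nu(x)$. Thus, for a.e.\ $\xi$,
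\[
\limsup_{k\to\infty}\psi(x+\xi/m_k)\leq4|\Xi^+\phi(x)|^2 .
\]
By \eqref{eq.hbound}, \eqref{eq.layer} and dominated convergence,
\[
\Big|\int_{\pa^*\Omega}\ip{\B g}\phi\dx\sigma\Big|^2\leq C\int_{\pa^*\Omega}|\Xi^+\phi|^2\dx\sigma+C\int_{\Gamma\setminus\pa^*\Omega}|\phi|^2\dx\sigma .
\]
By density, this holds for all $\phi\in L^2(\sigma)$. Take $\phi=\Xi^-g$ on $\pa^*\Omega$ and $\phi=0$ elsewhere. The right-hand side vanishes, and we get $\Xi^-g=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main} (i) and (ii)}
Let $m_k,m_k'\to+\infty$ and $\|f_k\|\leq1$, and set $w_k=(L_{m_k}^{-1}-L_{m'_k}^{-1})f_k$. Lemma \ref{lem.bc}, applied along subsequences on which $f_k$ converges weakly, shows that $w_k\to0$ in $L^2_{\rm loc}$. If $\Omega$ is bounded, \eqref{eq.Lm} gives $\|w_k\|\to0$. Otherwise $\R^n\setminus\Omega$ is bounded. Choose a smooth $\phi$ equal to $0$ near $\R^n\setminus\Omega$ and to $1$ near infinity. Then $(A+1)(\phi w_k)=(\gamma\cdot\nabla\phi)w_k\to0$ in $L^2$, and again $\|w_k\|\to0$.

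Therefore $L_m^{-1}$ converges in norm, and its limit is $K=L^{-1}\oplus0$ by Lemma \ref{lem.bc}. Lemma \ref{lem.transfer} yields the self-adjointness of $H^\Omega$ and (i).

To prove (ii), let $f\in L^2(\Omega)$, $u_m=L_m^{-1}f$ and $u=L^{-1}f$. By \eqref{eq.energy} and \eqref{eq.L},
\[
m\|(L_m^{-1}-K)f\|^2\geq m\|\chi u_m\|^2=\Re\ip f{u_m}-\|u_m\|^2\longrightarrow\tfrac12\|g_u\|^2_{L^2(\sigma)} .
\]
It remains to find $f$ with $g_u\neq0$. If $g_u=0$, then $u=(A+1)^{-1}f$ in $\R^n$. The kernel of $(A+1)^{-1}=(1-A)(1-\Delta)^{-1}$ has everywhere positive matrix trace. Hence, if $0\leq\phi\in C_c^\infty(\Omega)$ is not zero, the functions $(A+1)^{-1}(\phi a)$, $a\in\C^N$, cannot all vanish a.e.\ outside $\Omega$. \qed

\section{Rates in dimensions two and three}\label{sec.rates}

In this section $n\leq3$. Then $\C^N$ is an orthogonal sum of two-dimensional subspaces invariant under all the $\gamma_j$, and $L_m$ acts separately on each of them. By Lemma \ref{lem.transfer}, we only need to study $L_m^{-1}$. We may thus forget $\beta$ and assume that the $\gamma_j$ are $2\times2$ matrices.

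\subsection{A second conserved current}
For $a,b\in\C^2$, let $a\wedge b=\det(a,b)$. Since $\gamma_j$ is traceless, $\gamma_ja\wedge b=-a\wedge\gamma_jb$. Consequently,
\begin{equation}\label{eq.current}
\sum_j\pa_j(\gamma_ju\wedge v)=Au\wedge v-u\wedge Av .
\end{equation}
In particular, $L_m$ is symmetric for the bilinear form $\int u\wedge v$. If $u_i=L_m^{-1}f_i$, the identity $\pa_mL_m^{-1}=-L_m^{-1}\chi L_m^{-1}$ gives $\int(\pa_mL_m^{-1}f_1)\wedge f_2=-\int\chi\,u_1\wedge u_2$. With \eqref{eq.Lm}, we obtain
\begin{equation}\label{eq.deriv}
\|\pa_mL_m^{-1}\|\leq\sup_{\|f_1\|,\|f_2\|\leq1}\int\chi|\det U|\leq\frac1m,\qquad U=(u_1,u_2).
\end{equation}
Any gain of a power of $m$ in \eqref{eq.deriv} makes $L_m^{-1}$ converge, with the corresponding rate. The gain will come from the fact that $u_1$ and $u_2$ are almost parallel near $\Gamma$.

\begin{lemma}\label{lem.rigid}
In Proposition \ref{prop.compact}, the trace $g$ of the limit $u$ satisfies $\B g=g$, however the domains $\Omega_k$ vary.
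\end{lemma}

\begin{proof}
For every nonnegative test function $\phi$, integration by parts and \eqref{eq.current} give
\begin{gather*}
2\Re\int\phi\ip{f_k}{u_k}+\int\ip{(\gamma\cdot\nabla\phi)u_k}{u_k}=2m_k\int\phi\chi_k|u_k|^2\geq0,\\
2\int\phi\,f_k\wedge u_k+\int(\gamma\cdot\nabla\phi)u_k\wedge u_k=0 .
\end{gather*}
The proof of \eqref{eq.green} also shows that $\int(A_\Omega u\wedge v-u\wedge A_\Omega v)=\int\B g_u\wedge g_v\dx\sigma$. Let $k\to\infty$ and use both Green formulas with $v=\phi u$. We find $\ip{\B g}g\geq0$ and $\B g\wedge g=0$ a.e. Hence $g$ is either zero or an eigenvector of $\B$ with a nonnegative eigenvalue.
\end{proof}

\subsection{Gram determinants}
\begin{notation}
Cubes are closed, $\ell_Q$ is the side of $Q$, $aQ$ is the concentric dilate of $Q$, and $Q_0$ is a unit cube. Matrices carry the Hilbert--Schmidt norm. For a $2\times2$ matrix function $U\in H^1(3Q)$ and $F=(A+m\chi)U$, we set
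\begin{gather*}
X(Q)=\ell_Q^{-1}\int_{3Q}U^*U,\qquad Y(Q)=\ell_Q\int_{3Q}F^*F,\qquad G=X+Y,\\
\cD(Q)=\sqrt{\det G(Q)},\qquad\cE(Q)=m\int_Q\chi|\det U| .
\end{gather*}
Given a dyadic number $\ell\leq1/4$, we divide $Q$ into cubes $Q'$ of side $\ell\ell_Q$. We denote by $\ch_\ell(Q)$ the set of those for which $3Q'$ meets $\Gamma$.
\end{notation}

A dilation mapping $Q$ to $Q_0$ replaces $m$ by $m\ell_Q$ and divides $X$, $Y$, $\cD$ and $\cE$ by $\ell_Q^{n-1}$. Replacing $U$ by $UT$, with $T$ constant, multiplies $\cD$ and $\cE$ by $|\det T|$. If $\cD(Q)=0$, the columns of $U$ are linearly dependent on $3Q$ and all the determinants below vanish. We can therefore reduce estimates between $\cD$ and $\cE$ to the \emph{normalized} case $Q=Q_0$, $G(Q_0)=I$.

\begin{lemma}\label{lem.basic}
Let $\Omega$ be open and let $\Gamma\supset\pa\Omega$. With an absolute constant $C$,
\begin{equation}\label{eq.split}
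\cE(Q)\leq C\cD(Q),\qquad\cE(Q)\leq\sum_{Q'\in\ch_\ell(Q)}\cE(Q')+\frac{C}{\ell^2m\ell_Q}\cD(Q).
\end{equation}
\end{lemma}

\begin{proof}
Assume that $U$ is normalized. The first bound follows from \eqref{eq.energy} and $|\det U|\leq|U|^2$. If $3Q'$ misses $\Gamma$, then $\chi$ is constant on $3Q'$. If $\chi=0$ there, then $\cE(Q')=0$. If $\chi=1$, then \eqref{eq.energy} with a cutoff adapted to $Q'$ gives $m\|U\|_{Q'}\leq C\ell^{-1}\|U\|_{3Q'}+\|F\|_{3Q'}$. Square and sum over $Q'$.
\end{proof}

For nonnegative $2\times2$ matrices, $\det$ is monotone and $\det(X+Z)\leq\det X+\tr X\tr Z+(\tr Z)^2$. Therefore, if $0\leq G_i\leq X_i+Z_i$ with $X_i,Z_i\geq0$,
\begin{equation}\label{eq.det}
\sum\sqrt{\det G_i}\leq\sum\sqrt{\det X_i}+\Big(\sum\tr X_i\Big)^{1/2}\Big(\sum\tr Z_i\Big)^{1/2}+\sum\tr Z_i .
\end{equation}

\subsection{Admissible sets}
\begin{lemma}\label{lem.contract}
Given $\Lambda$, there are $\ell_0,M_0>0$ such that, for every $\Lambda$-pair, every $m\geq M_0$ and every normalized $U$, there is a dyadic $\ell\in[\ell_0,1/4]$ with
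\[
S(\ell):=\sum_{Q'\in\ch_\ell(Q_0)}\cD(Q')\leq\frac12 .
\]
\end{lemma}

\begin{proof}
Otherwise there are $\Lambda$-pairs, masses $m_k\to+\infty$ and normalized $U_k$ such that $S_k(\ell)>1/2$ for all dyadic $\ell\in[1/k,1/4]$. Let $\phi$ be a cutoff supported inside $3Q_0$ and equal to $1$ on $2Q_0$. By Proposition \ref{prop.compact}, we may assume that $\phi U_k$ converges in $L^2$ to some $U$, whose columns belong to the space $\W$ of a limit pair. By Lemma \ref{lem.rigid}, the columns of its trace $g$ lie in the line $\ker(\B-1)$. Hence $\det g=0$ a.e.

Fix $\ell$. For $k$ large, the cubes selected by $\Gamma_k$ are among those selected by $\Gamma$. Moreover $X_k(Q')\to X(Q')$ and $\sum\tr Y_k(Q')\leq C\ell$. If $3Q'$ meets $\Gamma$, then $\sigma(5Q')\geq c\ell^{n-1}$ and
\[
X(Q')\leq C\ell^{n-1}I_\ell(x)\quad\text{for }x\in5Q',\qquad\text{where }I_\ell(x)=\fint_{B(x,8\ell)}U^*U .
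\]
The cubes $5Q'$ have bounded overlap. For $\ell$ small, \eqref{eq.det} thus gives
\[
\limsup_{k\to\infty}S_k(\ell)\leq C\int\sqrt{\det I_\ell}\dx\sigma+C\ell^{1/2}\|\mathcal NU\|_{L^2(\sigma)}+C\ell .
\]
By Proposition \ref{prop.trace}, $I_\ell\to\frac12g^*g$ a.e.\ as $\ell\to0$, and $\tr I_\ell\leq(\mathcal NU)^2\in L^1(\sigma)$. The right-hand side therefore tends to $0$ with $\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main} (iii)]
Let $\omega(M)$ be the supremum of $\cE(Q_0)$ over all $\Lambda$-pairs, all $m\geq M$ and all normalized $U$. The function $\omega$ is nonincreasing, and it is bounded by \eqref{eq.split}. By scaling, $\cE(Q')\leq\omega(\ell m)\cD(Q')$ for cubes of side $\ell\leq1$. Lemmas \ref{lem.basic} and \ref{lem.contract} give
\[
\omega(M)\leq\tfrac12\,\omega(\ell_0M)+C/M,\qquad M\geq M_0 .
\]
Define $\eps\in(0,1/2]$ by $\ell_0^\eps=1/2$. By iteration, $\omega(M)\leq CM^{-\eps}$. Let $U$ be as in \eqref{eq.deriv} and tile $\R^n$ by unit cubes. Then
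\[
m\int\chi|\det U|\leq\omega(m)\sum_Q\cD(Q)\leq C\omega(m)\big(\|U\|^2+\|F\|^2\big)\leq Cm^{-\eps}.
\]
Thus $\|\pa_mL_m^{-1}\|\leq Cm^{-1-\eps}$. Integrate from $m$ to $+\infty$ and apply Lemma \ref{lem.transfer}.
\end{proof}

\subsection{Flat sets}
Proposition \ref{prop.compact} does not apply to fractal boundaries. We replace it by an induction on the mass. Let $\mathscr R_\delta$ be the class of open sets which are $\delta$-flat up to the scale $7$. It is invariant under translations and under dilations of ratio at least $1$. We fix a dyadic $\ell\leq1/100$, whose value is chosen in the proof of Lemma \ref{lem.PtoE}. In this subsection, $C$ denotes absolute constants, independent of $\ell$, and $C_\ell$ denotes constants depending only on $\ell$.

\begin{definition}
A \emph{model} for $U$ with error $\eta$ is an open half-space $\Pi$ together with a $C^1$ matrix function $w$ on $\overline\Pi\cap2Q_0$ such that
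\[
Aw=0,\qquad\B w=w\text{ on }\pa\Pi,\qquad\|w\|_{C^1}\leq C_0,\qquad\|U-\one_\Pi w\|_{2Q_0}\leq\eta .
\]
Here $C_0$ is an absolute constant, given by the next proof.
\end{definition}

\begin{lemma}\label{lem.half}
There is $\kappa=\kappa(\ell)\in(0,\ell]$ with the following property. Let $\Pi'$ be a half-space whose boundary meets $3Q_0$, let $m\geq1/\kappa$, and let $V\in H^1(\frac52Q_0)$ satisfy
\[
\|V\|_{\frac52Q_0}\leq3,\qquad\|(A+m\one_{\R^n\setminus\Pi'})V\|_{\frac52Q_0}\leq3\kappa .
\]
Then $V$ has a model $(\Pi,w)$ with error $\ell^{3/2}/2$, such that $\pa\Pi'\cap4Q_0$ lies within distance $\ell/2$ of $\pa\Pi$.
\end{lemma}

\begin{proof}
Consider a sequence of counterexamples with $\kappa\to0$, and multiply them by a cutoff equal to $1$ on $\frac94Q_0$. By Proposition \ref{prop.compact} and Lemma \ref{lem.rigid}, we may assume that the half-spaces converge to some $\Pi$ and that the functions converge in $L^2$ to some $w$. This limit vanishes outside $\Pi$, and $Aw=-g\sigma$ inside $\frac94Q_0$, with $\B g=g$.

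Let $x\mapsto x^*$ be the reflection across $\pa\Pi$, and let $\tilde w(x)=\B w(x^*)$. Then $(A\tilde w)(x)=-\B(Aw)(x^*)$. Hence $A(w+\tilde w)=0$ in $B(x,1/8)$, for every $x\in\overline\Pi\cap2Q_0$. Interior estimates for harmonic functions show that $\|w\|_{C^1(\overline\Pi\cap2Q_0)}\leq C_0$. So $(\Pi,w)$ is a suitable model for all but finitely many terms of the sequence, a contradiction.
\end{proof}

We consider the following property, for $m\geq1/\kappa$.
\begin{quote}
$(P_m)$\ \ If $\Omega\in\mathscr R_\delta$, $\Gamma$ meets $3Q_0$, $\|U\|_{3Q_0}\leq2$ and $\|(A+m\chi)U\|_{3Q_0}\leq\kappa$, then $U$ has a model $(\Pi,w)$ with error $\ell^{3/2}$, such that $\Gamma\cap3Q_0$ lies within distance $\ell$ of $\pa\Pi$.
\end{quote}

\begin{lemma}\label{lem.PtoE}
If $\ell$ is a small enough absolute constant, there is $C_*$, independent of $\delta$, such that the following holds. If $(P_{m'})$ is true for all $m'\in[1/\kappa,m]$, then
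\begin{equation}\label{eq.sharp}
\|\pa_mL_m^{-1}\|\leq C_*m^{-3/2}\quad\text{for all }\Omega\in\mathscr R_\delta .
\end{equation}
\end{lemma}

\begin{proof}
For $m<1/\kappa$, this follows from \eqref{eq.deriv}. Let $m\geq1/\kappa$, and write $t(Q)=\tr G(Q)$ and $y(Q)=\tr Y(Q)$. We claim that, if $3Q$ meets $\Gamma$, $\ell_Q\leq1$ and $m\ell_Q\geq1/\kappa$, then
\begin{align}
\sum_{Q'\in\ch_\ell(Q)}\cD(Q')&\leq C\ell\,\cD(Q)+C_\ell\sqrt{t(Q)y(Q)},\label{eq.rec1}\\
\sum_{Q'\in\ch_\ell(Q)}t(Q')&\leq C\ell\,t(Q)+C_\ell\,y(Q)+Cm\|\chi U\|^2_{3Q}.\label{eq.rec2}
\end{align}
By scaling, we may take $Q=Q_0$.

Assume first that $\|U\|_{3Q_0}\leq2$ and $\|F\|_{3Q_0}\leq\kappa$, and take the model given by $(P_m)$. There are at most $C\ell^{1-n}$ cubes in $\ch_\ell(Q_0)$. For each of them, pick $x_{Q'}\in\pa\Pi$ within distance $\ell$ of $3Q'$. The matrix $c_{Q'}=w(x_{Q'})$ has rank at most one. On $3Q'$ we have $|U-\one_\Pi c_{Q'}|\leq C\ell+|U-\one_\Pi w|$. Since $\kappa\leq\ell$, it follows that
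\begin{equation}\label{eq.rankone}
G(Q')\leq C\ell^{n-1}c_{Q'}^*c_{Q'}+Z_{Q'},\qquad Z_{Q'}\geq0,\qquad\sum\tr Z_{Q'}\leq C\ell^2 .
\end{equation}
By \eqref{eq.det}, we get $\sum\cD(Q')\leq C\ell$. Let $\phi$ be a cutoff supported inside $2Q_0$ and equal to $1$ on $\frac32Q_0$. From \eqref{eq.rankone} and the bound on $\nabla w$, we also get
\[
\sum t(Q')\leq C\int_{\pa\Pi}\phi^2|w|^2+C\ell^2=2C\Re\int_\Pi\ip{(\gamma\cdot\nabla\phi)w}{\phi w}+C\ell^2,
\]
where we used $Aw=0$ and $\B w=w$. Replacing $\one_\Pi w$ by $U$ in the last integral changes it by at most $C\ell^{3/2}$. Then \eqref{eq.energy} gives $\sum t(Q')\leq Cm\|\chi U\|^2_{3Q_0}+C\ell$.

If instead $\|U\|_{3Q_0}\leq2$ and $\kappa<\|F\|_{3Q_0}\leq2$, both sums are at most $C/\ell$, hence at most $C_\ell\|F\|_{3Q_0}^2$.

Now let $U$ be arbitrary. Applying these bounds to $U/\sqrt{t(Q_0)}$ gives \eqref{eq.rec2}. Applying them to $UG^{-1/2}$, with $G=G(Q_0)$, gives \eqref{eq.rec1}, because
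\[
\|FG^{-1/2}\|^2_{3Q_0}=\tr\big(G^{-1}Y(Q_0)\big)\leq t(Q_0)\,y(Q_0)/\det G .
\]
We fix $\ell$ so that $C\ell\leq\ell^{1/2}/2$ in \eqref{eq.rec1} and \eqref{eq.rec2}.

Let $U$ be as in \eqref{eq.deriv}, so that $\|U\|+\|F\|+\sqrt m\|\chi U\|\leq C$. Let $\mathscr Q_j$ be the set of dyadic cubes $Q$ of side $\ell^j$ such that $3Q$ meets $\Gamma$. Denote by $T_j$ and $\Sigma_j$ the sums of $t(Q)$ and $\cD(Q)$ over $\mathscr Q_j$, and note that the sum of $y(Q)$ is at most $C\ell^j$. Let $J$ be the first integer with $m\ell^J<1/\kappa$. For $j<J$, we have
\[
T_{j+1}\leq\tfrac12T_j+C_\ell,\qquad\Sigma_{j+1}\leq\tfrac12\ell^{1/2}\Sigma_j+C_\ell\,T_j^{1/2}\ell^{j/2}.
\]
Hence $T_j\leq C_\ell$ and $\Sigma_j\leq C_\ell\ell^{j/2}$ for $j\leq J$. Finally, repeated use of \eqref{eq.split} gives
\[
m\int\chi|\det U|\leq\frac{C_\ell}m+\sum_{j<J}\frac{C_\ell\Sigma_j}{m\ell^j}+C\Sigma_J\leq C_\ell\,m^{-1/2}.\qedhere
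\]
\end{proof}

\begin{lemma}\label{lem.EtoP}
There are absolute constants $\theta,\delta>0$ such that the following holds. If \eqref{eq.sharp} is true for all masses up to $M\geq1/\kappa$, then $(P_m)$ is true for $1/\kappa\leq m\leq(1+\theta)M$.
\end{lemma}

\begin{proof}
Given $\theta$, choose $m_1\geq1/\kappa$ with $2C_*m_1^{-1/2}\leq\theta$, and set $\mu=\min(m,m_1)$. We use \eqref{eq.sharp} for the masses below $M$ and \eqref{eq.deriv} for those above. This gives $\|L_m^{-1}-L_\mu^{-1}\|\leq2\theta$.

Let $\Omega$ and $U$ be as in $(P_m)$, and let $\psi$ be a cutoff supported inside $3Q_0$ and equal to $1$ on $\frac52Q_0$. Set $f=L_m(\psi U)$ and $V=L_\mu^{-1}f$. Then
\[
\|f\|\leq C,\qquad\|V-\psi U\|\leq C\theta,\qquad\|V\|_{H^1}\leq Cm_1 .
\]
On $\frac52Q_0$ we have $(A+\mu\chi)V=F+U-V$. Definition \ref{def.flat}, used with $r=7$ at a point of $\Gamma\cap3Q_0$, provides a half-space $\Pi'$ such that $\Omega$ and $\Pi'$ coincide in $3Q_0$ outside a strip of width $14\delta$ around $\pa\Pi'$. The $L^2$ norm of $V$ on this strip is at most $C\delta^{1/2}\|V\|_{H^1}$. Hence
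\[
\|(A+\mu\one_{\R^n\setminus\Pi'})V\|_{\frac52Q_0}\leq\kappa+C\theta+Cm_1^2\delta^{1/2}.
\]
Choose $\theta$ with $C\theta\leq\min(\kappa,\ell^{3/2}/2)$. Then choose $\delta$ with $Cm_1^2\delta^{1/2}\leq\kappa$ and $7\delta\leq\ell/2$. Lemma \ref{lem.half} applies to $V$, and the resulting model is a model for $U$ as required in $(P_m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.flat}]
The bound \eqref{eq.sharp} holds for $m\leq1/\kappa$. If it holds up to $M$, then it holds up to $(1+\theta)M$, by Lemmas \ref{lem.EtoP} and \ref{lem.PtoE}. Hence \eqref{eq.sharp} and $(P_m)$ are true for all $m\geq1/\kappa$.

Let $\Omega$ be $\delta$-flat up to the scale $r_0$. Repeat the last paragraph of the proof of Lemma \ref{lem.PtoE}, starting from cubes of side $\min(1,r_0/7)$. This gives $\|\pa_mL_m^{-1}\|=O(m^{-3/2})$. Thus $L_m^{-1}$ converges in norm at the rate $m^{-1/2}$, and Lemma \ref{lem.transfer} applies. The remaining assertions follow from Theorem \ref{thm.main}.
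\end{proof}

\section{Counterexamples in higher dimensions}\label{sec.counter}

In this section $n\geq4$. We write $x=(y,t)\in\R^{n-1}\times\R$ and $\Xi^\pm=(1\pm\gamma_n)/2$. The torus $\T=(\R/2\pi\mathbb Z)^{n-1}$ carries its normalized measure. We use the periodic profile
\[
\zeta(y)=\sin y_1+\cos y_2+\cos(y_1+y_3)+\cos(2y_1+y_2+y_3).
\]

\subsection{A periodic wall}
The next proposition says that the boundary condition produced by the wall $\{t>\eps\zeta(y)\}$ depends on its mass.

\begin{proposition}\label{prop.cell}
For every small $\eps>0$, there are $\mu,\mu'>0$, vectors $b,b'\in\C^N$ and functions $U,U'\in H^1_{\rm loc}(\T\times\R)$ such that $\ip b{\alpha_nb'}\neq0$,
\[
(A+\mu\one_{\{t>\eps\zeta\}})U=0,\qquad U-\one_{\{t<0\}}b\in L^2(\T\times\R),
\]
and $U'$ satisfies the same two conditions with $\mu'$ and $b'$.
\end{proposition}

\begin{proof}
Let $\eps\leq1/4$. The function $w=\one_{\{t>\eps\zeta\}}-\one_{\{t>0\}}$ is supported in $Z=\T\times[-1,1]$.

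\emph{Step 1: construction of solutions.} For $0\leq\mu\leq1/2$, we define a right inverse $\cG_\mu$ of $A+\mu\one_{\{t>0\}}$ on sources $s\in L^2(Z)$. On functions with zero mean in $y$, we have $\|A^{-1}\|\leq1$, and $\cG_\mu$ is the inverse in $L^2(\T\times\R)$ given by the Neumann series. On functions of $t$ alone, we set
\[
\cG_\mu s(t)=\int_{-\infty}^te^{-\mu(t_+-t'_+)}\,\Xi^+s(t')\dx t'+\int_t^{+\infty}e^{-\mu(t'_+-t_+)}\,\Xi^-s(t')\dx t' .
\]
As operators in $L^2(Z)$, $\cG_\mu=\cG_0+O(\mu)$. For $\mu>0$ small and $a\in\operatorname{Ran}\Xi^+$, the equation $U=e^{-\mu t_+}a-\mu\cG_\mu(wU)$ is solved by iteration. Its solution satisfies the two conditions of the statement, with $b=a+R(\mu)a$, where
\[
R(\mu)=\sum_{j\geq0}(-\mu)^{j+1}\,\Xi^-\Big(\int_Ze^{-\mu t_+}w\,(\cG_\mu w)^je^{-\mu t_+}\Big)\Xi^+ .
\]

\emph{Step 2: $R$ is not constant.} Let $\tau(\mu)=\tr(\gamma_3\gamma_2\gamma_1R(\mu))$. Every nonempty product of distinct $\gamma_i$ is traceless: use conjugation by $\beta$ for odd products and cyclicity for even ones. On the Fourier mode $k\in\mathbb Z^{n-1}$, the operator $\cG_\mu$ is a combination of $1$, $\gamma_n$, $\gamma\cdot k$ and $\gamma_n\,\gamma\cdot k$, with scalar operators as coefficients. Each factor $\cG_\mu$ therefore supplies at most one of $\gamma_1,\gamma_2,\gamma_3$, and the terms with $j\leq2$ do not contribute to $\tau$.

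On a mode $k\neq0$, the kernel of $\cG_0$ is
\[
\tfrac12e^{-|k||t-t'|}\big(\sgn(t-t')\gamma_n-i\gamma\cdot k/|k|\big).
\]
Let $\mathcal T_i$ be the coefficient of $\gamma_i$ in $\cG_0$, for $i\leq3$. It vanishes on the mode $k=0$. We obtain
\[
\tau(\mu)=\tfrac N2\,c(\eps)\mu^4+O(\mu^5),\qquad c(\eps)=\sum_{\pi\in\mathfrak S_3}\sgn\pi\int_Zw\,\mathcal T_{\pi(1)}\big(w\,\mathcal T_{\pi(2)}(w\,\mathcal T_{\pi(3)}w)\big).
\]
In the variable $s=t/\eps\in[-4,4]$, the function $w$ does not depend on $\eps$, and $\int w\dx s=-\zeta$. The operators $\eps^{-1}\mathcal T_i$ are uniformly bounded in $L^2(\T\times[-4,4])$. They converge strongly to integration in $s$ followed by the Fourier multiplier $-ik_i/(2|k|)$. Hence, as $\eps\to0$, $\eps^{-4}c(\eps)$ converges to a nonzero multiple of
\[
I=\sum_{q_1+q_2+q_3+q_4=0}\hat\zeta(q_1)\hat\zeta(q_2)\hat\zeta(q_3)\hat\zeta(q_4)\frac{\det(q_1,q_2,q_3)}{|q_1|\,|q_1+q_2|\,|q_4|}.
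\]
Here the frequencies are viewed in $\mathbb Z^3$, and terms with zero determinant are omitted.

The frequencies of $\zeta$ are $\pm p_i$, where $p_1=(1,0,0)$, $p_2=(0,1,0)$, $p_3=(1,0,1)$ and $p_4=(-2,-1,-1)$. Up to a factor, their only linear relation is $\sum p_i=0$. So the terms of $I$ correspond to the permutations of $(p_1,\dots,p_4)$ and of $(-p_1,\dots,-p_4)$. The products of Fourier coefficients are $1/(16i)$ and $-1/(16i)$ respectively, and the determinants also have opposite signs. With $x_i=1/|p_i|$, we find
\begin{align*}
8iI&=\sum_{\pi\in\mathfrak S_4}\frac{\sgn\pi\;x_{\pi(1)}x_{\pi(4)}}{|p_{\pi(1)}+p_{\pi(2)}|}\\
&=2\,\frac{(x_1-x_2)(x_4-x_3)}{|p_1+p_2|}+2\,\frac{(x_1-x_3)(x_2-x_4)}{|p_1+p_3|}+2\,\frac{(x_1-x_4)(x_3-x_2)}{|p_1+p_4|}\\
&=2\Big(1-\frac1{\sqrt2}\Big)\Big(1-\frac1{\sqrt6}\Big)\Big(\frac1{\sqrt5}-\frac1{\sqrt3}\Big)\neq0 .
\end{align*}
Thus $c(\eps)\neq0$ for $\eps$ small, and there are small $\mu,\mu'>0$ with $R(\mu)\neq R(\mu')$.

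\emph{Step 3: choice of $b$ and $b'$.} The space $\mathcal X(\mu)=\{a+R(\mu)a:a\in\operatorname{Ran}\Xi^+\}$ has dimension $N/2$. For two solutions $U_1,U_2$ with the same $\mu$, the flux $\int_\T\ip{U_1}{\alpha_nU_2}\dx y$ does not depend on $t$. Letting $t\to\pm\infty$ along suitable sequences, we see that the nondegenerate form $\ip\cdot{\alpha_n\cdot}$ vanishes on $\mathcal X(\mu)$. So $\mathcal X(\mu)$ is its own orthogonal for this form. Since $\mathcal X(\mu')\neq\mathcal X(\mu)$, these two spaces are not orthogonal.
\end{proof}

\subsection{Proof of Theorem \ref{thm.counter}}
For $v,v'\in H^1(\R^n)$ and any two masses $m,m'$, we have
\begin{multline}\label{eq.test}
\big\langle(H_{m'}-\bar z)v',\big((H_m-z)^{-1}-(H_{m'}-z)^{-1}\big)(H_m-z)v\big\rangle\\
=\ip{H_{m'}v'}v-\ip{v'}{H_mv}.
\end{multline}
Let $\psi$ be a real test function which does not vanish identically on $\{t=0\}$. Assume that $\Omega$ coincides with $\{t<\eps\ell\zeta(y/\ell)\}$ on its support. Take
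\[
m=\mu/\ell,\qquad m'=\mu'/\ell,\qquad v=\psi\,U(\cdot/\ell),\qquad v'=\psi\,U'(\cdot/\ell).
\]
Then $H_mv=(\alpha\cdot D\psi+m_0\beta\psi)U(\cdot/\ell)$. On bounded sets, the $L^2$ norm of $U(\cdot/\ell)-\one_{\{t<0\}}b$ is $O(\ell^{1/2})$. Hence, as $\ell\to0$,
\begin{equation}\label{eq.vlim}
v\to\one_{\{t<0\}}\psi b,\qquad H_mv\to\one_{\{t<0\}}H(\psi b)\qquad\text{in }L^2,
\end{equation}
and similarly for $v'$. By the divergence theorem, the right-hand side of \eqref{eq.test} tends to
\begin{equation}\label{eq.nonzero}
\ip{-i\alpha_nb'}b\int\psi(y,0)^2\dx y\neq0 .
\end{equation}
Consequently, there is $c>0$ such that $\|(H_m-z)^{-1}-(H_{m'}-z)^{-1}\|\geq c$ for all small $\ell$. Neither $c$ nor the threshold on $\ell$ depends on the shape of $\Omega$ outside the support of $\psi$.

\subsubsection{Slow convergence}
Start from a smooth bounded domain which coincides with $\{t<0\}$ in $B(0,2)$. Choose disjoint discs in $\{|y|<1\}$, and cutoffs $\phi_j(y)$ supported in them, each equal to $1$ on a smaller disc. Choose small numbers $\eps_j>0$ with $\sum\eps_j<\infty$. Replace the flat part of the boundary by the graph
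\[
t=\sum_j\eps_j\ell_j\,\phi_j(y)\,\zeta(y/\ell_j).
\]
If $\ell_j(1+\|\nabla\phi_j\|_\infty)\leq1$, the series converges in $C^1$. Apply the preceding argument above the $j$-th smaller disc. It gives $\mu_j,\mu_j'$ and $c_j>0$, all independent of the choice of the $\ell_i$, such that
\[
e_{\mu_j/\ell_j}(z)+e_{\mu'_j/\ell_j}(z)\geq c_j
\]
whenever $\ell_j$ is small enough. Take $\ell_j$ so small that, in addition, both masses exceed $j$ and $\varrho\leq c_j/j$ at both of them. This proves (i).

\subsubsection{Absence of a limit}
Fix $\eps$, and a function $\psi$ as above, supported in $B(0,1)$. We choose inductively $0<\delta_j\leq2^{-j-2}$ for $j\geq1$, and we set $\ell_j=\delta_j^3$. Consider the disjoint plates
\[
P_j=\big\{|y|\leq1,\ \ \eps\ell_j\zeta(y/\ell_j)\leq t-2^{-j}\leq\delta_j\big\},\qquad P_\infty=\{|y|\leq1,\ t=0\}.
\]
The set $\Omega=B(0,3)\setminus(P_\infty\cup\bigcup_jP_j)$ is open and connected, and $|\pa\Omega|=0$. Let $\phi\in C^\infty(\R)$ be equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,+\infty)$. Set $m_j=\mu/\ell_j$ and
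\[
v_j(y,t)=\psi(y,t)\,\phi\Big(\frac{t-2^{-j}}{\delta_j}\Big)\,U\Big(\frac y{\ell_j},\frac{t-2^{-j}}{\ell_j}\Big).
\]
Define $m_j'$ and $v_j'$ in the same way.

Compared with the computation leading to \eqref{eq.vlim}, two new terms appear in $H_{m_j}v_j$. The first comes from the derivative of $\phi$, and its norm is $O(\ell_j^{1/2}/\delta_j)=O(\delta_j^{1/2})$. The second is $m_j\beta v_j$ restricted to $\bigcup_{i>j}P_i$. Its norm is at most $1/j$ if the volume of this union is small enough in terms of $m_j$ and $v_j$. We ensure this, and the same for $v'_j$, through the choice of the $\delta_i$ with $i>j$.

Then \eqref{eq.vlim} holds for $v_j$ and $v_j'$, so the right-hand side of \eqref{eq.test} tends to \eqref{eq.nonzero}. On the other hand, the vectors $(H_{m_j}-z)v_j$ and $(H_{m'_j}-\bar z)v'_j$ converge strongly, and the resolvents are uniformly bounded. If the resolvents had a weak limit, the left-hand side of \eqref{eq.test} would tend to $0$. This proves (ii). \qed

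\section{Expansions for smooth domains}\label{sec.exp}

We now prove Theorem \ref{thm.exp}. Let $\mathscr C$ be a small circle around $\lambda$. By Theorem \ref{thm.main} and Lemma \ref{lem.transfer}, $(H_m-z)^{-1}$ converges uniformly for $z\in\mathscr C$. For $m$ large, the corresponding spectral projection $P_m$ therefore has rank $p$.

The MIT condition is elliptic; see \cite{BB}, or \cite[Theorem 3.2]{BBZ} for $n=3$. Hence the eigenfunctions of $H^\Omega$ are smooth up to the boundary. Moreover, for $z\in\mathscr C$ and $g$ smooth, the problem $(H-z)v=0$ in $\Omega$, $\Xi^-v=\Xi^-g$ on $\Gamma$, has a unique solution in $C^\infty(\overline\Omega)$, with estimates uniform in $z$.

\subsection{The boundary layer}
In tubular coordinates $x=s+t\nu(s)$, we have $A=\B\pa_t+A(t)$, where $A(t)\sim\sum_it^iA_i$ is a tangential differential operator. Let $\varphi\in\ker(H^\Omega-\lambda)$. We look for $(H_m-z)^{-1}\varphi$ in the form $\sum m^{-j}v_j$ in $\Omega$ and $\sum m^{-j}V_j(s,mt)$ outside. With $\tau=mt$, the exterior equation becomes
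\[
(\B\pa_\tau+1)V_j=S_j:=-(m_0-z\beta)V_{j-1}-\sum_{i<j}\tau^iA_iV_{j-1-i},\qquad S_0=0 .
\]
Set $v_0=\varphi/(\lambda-z)$ and $V_0=e^{-\tau}v_0|_\Gamma$. For $j\geq1$, define successively
\begin{gather*}
\Xi^-V_j=\int_\tau^{+\infty}e^{\tau-\tau'}\Xi^-S_j\dx\tau',\\
(H-z)v_j=0\text{ in }\Omega,\qquad\Xi^-v_j=\Xi^-V_j(\cdot,0)\text{ on }\Gamma,\\
\Xi^+V_j=e^{-\tau}\Xi^+v_j|_\Gamma+\int_0^\tau e^{\tau'-\tau}\Xi^+S_j\dx\tau' .
\end{gather*}
Each $V_j$ is $e^{-\tau}$ times a polynomial in $\tau$ with smooth coefficients, and $V_j(\cdot,0)=v_j|_\Gamma$. Truncate both sums at $j=J+1$, and cut off the exterior one at a fixed small distance from $\Gamma$. This gives $u\in H^1(\R^n)$ with $\|(H_m-z)u-\varphi\|=O(m^{-J-1})$. Hence, for $\varphi'\in\ker(H^\Omega-\lambda)$ and uniformly on $\mathscr C$,
\begin{equation}\label{eq.resexp}
\ip{\varphi'}{(H_m-z)^{-1}\varphi}=\sum_{j\leq J}m^{-j}\ip{\varphi'}{v_j}+O(m^{-J-1}).
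\end{equation}

On $\Gamma$, the eigenvalue equation reads $(\B\pa_\nu+A_0+m_0-\lambda\beta)\varphi=0$, and $\Xi^-\beta\varphi=\beta\varphi$. Therefore
\[
\Xi^-v_1=-\tfrac12\,\Xi^-(A_0+m_0-z\beta)v_0=-\frac{\Xi^-\pa_\nu\varphi}{2(\lambda-z)}-\frac{\beta\varphi}2 .
\]
Green's formula gives $(\lambda-z)\ip{\varphi'}{v_1}=\int_\Gamma\ip{\beta\varphi'}{\Xi^-v_1}\dx\sigma$, that is,
\begin{equation}\label{eq.v1}
\ip{\varphi'}{v_1}=-\frac{q(\varphi',\varphi)}{(\lambda-z)^2}-\frac1{2(\lambda-z)}\int_\Gamma\ip{\varphi'}\varphi\dx\sigma .
\end{equation}

\subsection{End of the proof}
Let $(\varphi_a)$ be an orthonormal basis of $\ker(H^\Omega-\lambda)$. Consider the Hermitian matrices
\[
G_{ab}=\ip{\varphi_a}{P_m\varphi_b},\qquad T_{ab}=\ip{\varphi_a}{(H_m-\lambda)P_m\varphi_b}.
\]
Integrating \eqref{eq.resexp} over $\mathscr C$, we see that both have complete expansions in powers of $1/m$. By \eqref{eq.v1}, $G=I+O(m^{-1})$ and $T_{ab}=m^{-1}q(\varphi_a,\varphi_b)+O(m^{-2})$. In particular, $q$ is Hermitian.

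The vectors $P_m\varphi_a$ form a basis of $\operatorname{Ran}P_m$, so the numbers $E_{k,m}-\lambda$ are the eigenvalues of $G^{-1/2}TG^{-1/2}$. Up to $O(m^{-J-1})$, this matrix is a polynomial in $1/m$ with Hermitian coefficients. By Rellich's theorem \cite[Chapter II, Theorem 6.1]{Kato}, the ordered eigenvalues of this polynomial are convergent power series in $1/m$ for $m$ large. The min-max principle completes the proof. \qed

\end{document}
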